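\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fc}{\mathfrak{c}}

\title{Counting maps and points in semigroups of endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We determine the degree and height growth of every finitely generated, partially commutative, polarized semigroup, with no condition on the commutation graph or on the degrees. This gives a necessary and sufficient criterion for an asymptotic $cx^\rho$, solving a problem of Hindes. We also count the distinct points in an orbit. On the projective line we remove partial commutativity as well. Outside the monomial, Chebyshev and Latt\`es families, all of these counts are asymptotic to positive multiples of $x^\rho$ for every finitely generated semigroup of non-linear maps over a number field whose degrees are not all powers of one integer.
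\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Orbits of semigroups are a dynamical counterpart of Mordell--Weil groups, and it is natural to count their elements by height. Let $V$ be a projective variety over a number field $K$, let $\mathcal L$ be an ample invertible sheaf, and let $\cS=\langle f_1,\dots,f_r\rangle$ be a semigroup of endomorphisms, all defined over $K$. We call $\cS$ \textbf{\emph{polarized}} if $F^*\mathcal L\cong\mathcal L^{\otimes d(F)}$ with $d(F)\geq2$ for each $F\in\cS$. Fix a Weil height $h$ for $\mathcal L$. Replacing $h$ by $\max\{h,1\}$, we assume that $h\geq1$. For $P\in V(\overline K)$ we study
\begin{gather*}
N_d(x)=\#\{F\in\cS: d(F)\leq x\},\qquad N_P(x)=\#\{F\in\cS: h(F(P))\leq x\},\\
O_P(x)=\#\{Q\in\cS(P): h(Q)\leq x\}.
\end{gather*}
The first two functions count maps and the third counts points. Whenever $N_P$ appears, we assume that $P$ is not \textbf{\emph{preperiodic}}, that is, no element of $\cS$ fixes a point of $\{P\}\cup\cS(P)$. Otherwise $N_P(x)$ is infinite for large $x$.

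The semigroup $\cS$ is \textbf{\emph{partially commutative}} if it is presented by the relations $f_if_j=f_jf_i$, where $\{f_i,f_j\}$ runs over the edges of a graph $\cG$. Hindes \cite[Theorem 1.1]{H} proved that $N_d(x)\sim cx^\rho$ and $N_P(x)\sim c(P)x^\rho$ under three hypotheses: $\cS$ is partially commutative, the complement $\overline\cG$ is connected, and the $d(f_i)$ are not all powers of one integer. The free case is due to Bell, Hindes and Zhong \cite{BHZ}. We remove the last two hypotheses on every variety, we remove the first two on $\PP^1$, and in both settings we count points as well as maps.

Our main result is stated in terms of the entire function
\[\mu(s)=\sum_{\fc}(-1)^{|\fc|}\prod_{f\in\fc}d(f)^{-s},\]
where $\fc$ runs over the cliques of $\cG$, including the empty one. Let $\rho$ be its largest real zero, let $k$ be the multiplicity of that zero, and put
\[\Phi(x)=x^\rho(\log x)^{k-1}.\]
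The function $\mu$ has one factor for each connected component of $\overline\cG$. A component, and each generator in it, is \textbf{\emph{dominant}} if its factor vanishes at $\rho$. We say that $(\cS,d)$ is \textbf{\emph{cyclic of base $q$}} if the degrees of the dominant generators are all powers of one integer and $q$ is the largest such integer. Otherwise $(\cS,d)$ is \textbf{\emph{acyclic}}.

\begin{thm}\label{thm:main}
Let $\cS$ be a finitely generated partially commutative semigroup that is not commutative, and let $d:\cS\to\mathbb Z_{\geq2}$ be multiplicative. For the claims about $N_P$ and $O_P$, suppose that $\cS$ is polarized as above. Then $\rho>0$ and the following hold.
\begin{enumerate}
\item[\textup{(1)}] $N_d(x)\asymp N_P(x)\asymp\Phi(x)$.
\item[\textup{(2)}] If $(\cS,d)$ is acyclic, then
\[N_d(x)\sim c\,\Phi(x),\qquad N_P(x)\sim c(P)\Phi(x),\qquad O_P(x)=(c'(P)+o(1))\Phi(x),\]
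where $c=k/(\rho\,\mu^{(k)}(\rho))>0$, $c(P)>0$ and $c'(P)\geq0$.
\item[\textup{(3)}] If $(\cS,d)$ is cyclic of base $q$, then $N_d/\Phi$, $N_P/\Phi$ and $O_P/\Phi$ converge along $x=tq^n$, $n\to\infty$, for all but countably many $t>0$. However, $N_d/\Phi$ has no limit as $x\to\infty$. Neither does $N_P/\Phi$ once $h(P)$ exceeds a constant depending only on $\cS$ and $h$.
\end{enumerate}
\end{thm}

In the commutative case, $N_d(x)$ and $N_P(x)$ are both asymptotic to $(\log x)^r/(r!\prod_i\log d(f_i))$, by a count of lattice points in a simplex and \eqref{eq:comparable} below. We therefore obtain the criterion asked for in \cite[Remark 1.9]{H}.

\begin{cor}\label{cor:criterion}
A finitely generated partially commutative semigroup has $N_d(x)\sim cx^\alpha$ for some $c,\alpha>0$ if and only if $k=1$ and $(\cS,d)$ is acyclic. In the polarized case, this is also equivalent to $N_P$ having such an asymptotic for every non-preperiodic $P\in V(\overline K)$.
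\end{cor}

\begin{remark}
The criterion holds for the direct products of \cite[Proposition 6.11]{H} whose free factor has rank at least two, as the computations mentioned in \cite[Remark 1.9]{H} suggested. The height restriction in (3) is needed. Indeed, the free semigroup $\langle z^2,2z^2\rangle$ sends $P=2$ to each $2^n$ with $n\geq2$ exactly once, so that $N_P(x)\sim x/\log2$.
\end{remark}

In dimension one, we need no information about the relations in $\cS$. Call a semigroup of rational functions \textbf{\emph{exceptional}} if, after a single change of coordinate over $\overline K$, it consists of monomials $cz^{\pm n}$, or of Chebyshev polynomials $\pm T_n$, or of Latt\`es maps with a common orbifold.

\begin{thm}\label{thm:line}
Let $K$ be a number field and let $\cS\subset K(z)$ be any finitely generated, non-exceptional semigroup of maps of degree at least $2$. Suppose that the degrees are not all powers of one integer. Then there is a $\rho>0$ such that
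\[N_d(x)\sim cx^\rho,\qquad N_P(x)\sim c(P)x^\rho,\qquad O_P(x)\sim c'(P)x^\rho,\]
with all three constants positive. The last asymptotic holds for every $P\in\PP^1(\overline K)$ with infinite orbit.
\end{thm}

\begin{remark}
An asymptotic for $O_P$ was conjectured in \cite[Conjecture 1.3]{H22} for free semigroups on $\PP^N$ whose generators have distinct degrees. On $\PP^1$ it has been proved for critically separate and critically simple maps of degree at least four \cite[Theorem 1.6]{BHZ}, and for polynomials under conditions on the leading coefficients and on $P$ \cite[Theorems 1.8 and 6.1]{H26}. When the degrees are not all powers of one integer, Theorem \ref{thm:main} shows that the conjectured limit exists for every $N$, and Theorem \ref{thm:line} shows that it is positive for non-exceptional semigroups when $N=1$. We do not prove positivity in higher dimension.
\end{remark}

\begin{remark}
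Each exceptional family contains counterexamples to the conclusion of Theorem \ref{thm:line}. In the Chebyshev and Latt\`es families, $N_d(x)$ is at most a power of $\log x$. The monomials $z^2,4z^3,8z^6$ act on the exponents of powers of $2$ by Klarner's maps $2n,3n+2,6n+3$. They generate a free semigroup \cite{Kl} with $\rho=1$, yet $O_4(x)=o(x)$ by Kalmynin's theorem that Klarner's sequences have density zero \cite{Kal}.
\end{remark}

Finally, every case of Theorem \ref{thm:main} occurs, by the following answer to \cite[Question 6.1]{H}.

\begin{prop}\label{prop:rep}
Let $\cS$ be partially commutative on $f_1,\dots,f_r$, let $n_1,\dots,n_r$ be positive integers, and let $E/\mathbb Q$ be an elliptic curve. Then $\cS$ is isomorphic to a polarized semigroup on a power of $E$ with $d(f_i)=25n_i^2$.
\end{prop}

The paper is organized as follows. Section \ref{sec:trace} locates the zeros of $\mu$. Section \ref{sec:heights} proves Theorem \ref{thm:main} for maps by continuing a height zeta function, and Section \ref{sec:points} treats points. In Section \ref{sec:genus} we describe the low genus components and the rational points of all the curves $F(x)=G(y)$ with $F,G\in\cS$. This leads to Theorem \ref{thm:line} in Section \ref{sec:line}. Proposition \ref{prop:rep} is proved in Section \ref{sec:rep}. Throughout, $\cM=\cS\sqcup\{1\}$, $d(1)=1$, and $s=\sigma+i\tau$. The rightmost letter of a word acts first.

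\section{Partially Commutative Semigroups}\label{sec:trace}
In Sections \ref{sec:trace}--\ref{sec:points}, the pair $(\cS,d)$ is as in Theorem \ref{thm:main}. We write $|F|$ for the length of $F$ and $|F|_f$ for the number of occurrences of a letter $f$, and we identify a clique with the product of its letters. We use the following standard facts; see \cite{CF,DR}.
\begin{enumerate}
\item[(T1)] $\cM$ is cancellative. Two words give the same element if and only if they have the same projection to $\{f,g\}$ whenever $f,g$ are equal or do not commute.
\item[(T2)] If $F\neq1$, then the cliques $\fc$ with $F\in\fc\cM$ are the subsets of one non-empty clique.
\item[(T3)] $\cM F\cap\cM G$ is empty or has the form $\cM H$.
\item[(T4)] If $GF\in\cM H$ and $|H|_f\leq|F|_f$ for each letter $f$ of $G$, then $F\in\cM H$. This is a case of Levi's lemma.
\end{enumerate}
By (T1) and (T2), every absolutely summable $\phi:\cM\to\CC$ satisfies the Cartier--Foata inversion formula
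\begin{equation}\label{eq:mobius}
\sum_\fc(-1)^{|\fc|}\sum_{F\in\cM}\phi(\fc F)=\phi(1).
\end{equation}

\begin{lem}\label{lem:zeros}
We have $\rho>0$, and $Z(s):=\sum_{F\in\cM}d(F)^{-s}$ converges to $1/\mu(s)$ for $\sigma>\rho$. There are exactly $k$ dominant components. Moreover, $\mu$ vanishes at $\rho+i\tau$ to order at most $k$, with equality exactly when $\tau=0$ in the acyclic case, and exactly when $\tau\in(2\pi/\log q)\mathbb Z$ in the cyclic case.
\end{lem}
\begin{proof}
The components of $\overline\cG$ give factorizations $\cM=\prod\cM_j$, $Z=\prod Z_j$ and $\mu=\prod\mu_j$. Let $\rho_j$ be the abscissa of convergence of $Z_j$. Then $\mu_jZ_j=1$ for $\sigma>\rho_j$ by \eqref{eq:mobius}. A component with one vertex has $\rho_j=0$.

For a larger component, \cite[Proposition 5.4 and Theorem 4.8]{H} show that $\rho_j>0$ and that $Z_j$ has a simple pole at $\rho_j$. The proof of \cite[Theorem 4.8(4)]{H} shows that a pole at $\rho_j+i\tau$ forces $d(f)^{i\tau}=1$ for all $f$ in the component. Conversely, for such $\tau$ we have $\mu_j(s+i\tau)=\mu_j(s)$, so $\rho_j+i\tau$ is a simple zero of $\mu_j$.

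Hence $\rho=\max\rho_j>0$, and the dominant components are those with $\rho_j=\rho$. Finally, integers $d_i\geq2$ satisfy $d_i^{\,\sqrt{-1}\,\tau}=1$ for a common $\tau\neq0$ exactly when they are powers of one integer. If $q$ is the largest such integer, these $\tau$ are the multiples of $2\pi/\log q$.
\end{proof}

\section{From Degrees to Heights}\label{sec:heights}
\subsection{A Tauberian Lemma}
Even in the acyclic case, $Z$ may have infinitely many poles on $\sigma=\rho$. We adapt the usual Fourier proof of the Wiener--Ikehara theorem to allow for them.

\begin{lem}\label{lem:tauber}
Let $\rho>0$, $k\geq1$ and $q>1$, and let $N(x)$ count the terms $\leq x$ of a sequence of reals $\lambda_j\geq1$. Suppose that $H(s)=\sum\lambda_j^{-s}$ converges for $\sigma>\rho$ and is meromorphic near $\sigma=\rho$, with poles of order at most $k$ on that line. Let $A(\tau)$ be the coefficient of $(s-\rho-i\tau)^{-k}$ in its expansion at $\rho+i\tau$, and suppose that $A(\tau)=0$ for $\tau\notin(2\pi/\log q)\mathbb Z$. Then:
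\begin{enumerate}
\item[\textup{(1)}] $N\ll\Phi$, and $N\asymp\Phi$ if $A(0)\neq0$.
\item[\textup{(2)}] $N/\Phi$ converges along $x=tq^n$ for all but countably many $t>0$.
\item[\textup{(3)}] $N/\Phi$ converges as $x\to\infty$ if and only if $A(\tau)=0$ for all $\tau\neq0$. The limit is then $A(0)/(\rho(k-1)!)$.
\end{enumerate}
\end{lem}
\begin{proof}
The function $g(t)=e^{-\rho t}N(e^t)$ vanishes for $t<0$ and has Laplace transform $H(\rho+z)/(\rho+z)$. Put $a_\tau=A(\tau)/((k-1)!(\rho+i\tau))$. We claim that if $\hat\phi\in C_c^\infty(\mathbb R)$, then
\begin{equation}\label{eq:smooth}
(g*\phi)(t)=t^{k-1}\Big(\sum_\tau a_\tau\hat\phi(\tau)e^{i\tau t}+o(1)\Big)\qquad(t\to\infty).
\end{equation}
Finitely many poles $z=i\tau$ have $\tau$ in the support of $\hat\phi$. The principal part at each is the transform of $p_\tau(t)e^{i\tau t}1_{t\geq0}$ for a polynomial $p_\tau=a_\tau t^{k-1}+\cdots$, and these functions give the main term. Let $g_0$ be $g$ minus their sum, and let $G_0$ be its transform. For $\epsilon>0$,
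\[\int g_0(u)e^{-\epsilon u}\phi(t-u)\,du=\frac1{2\pi}\int G_0(\epsilon+i\tau)\hat\phi(\tau)e^{i\tau t}\,d\tau.\]
If $\phi\geq0$, we may let $\epsilon\to0$, using monotone convergence for $g$. The Riemann--Lebesgue lemma then gives \eqref{eq:smooth}. Since $g(t+v)\geq e^{-\rho}g(t)$ for $0\leq v\leq1$, it follows that $g(t)\ll(1+|t|)^{k-1}$. Dominated convergence now gives \eqref{eq:smooth} for all $\phi$.

Let $g_n(u)=g(u+n\log q)/(n\log q)^{k-1}$. Then $g_n(u)\ll(1+|u|/n)^{k-1}$, and $e^{\rho u}g_n(u)$ is non-decreasing. By Helly's theorem, every subsequence has a further subsequence with a bounded pointwise limit $\Theta$. By \eqref{eq:smooth}, $(\Theta*\phi)(u)=\sum a_\tau\hat\phi(\tau)e^{i\tau u}$ for all $\phi$ as above. This determines $\Theta$ almost everywhere as the periodic function with Fourier coefficients $a_\tau$. By monotonicity, all these limits have the same countable set of discontinuities and agree outside it. This proves (2).

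If $A(0)\neq0$, then $\Theta>0$ at some point of continuity, and (1) follows because $N$ is monotone. If $N/\Phi$ converges, then $\Theta$ is constant, so $a_\tau=0$ for $\tau\neq0$. Conversely, if $\Theta$ is constant, then monotonicity makes $g_n\to a_0$ uniform on $[0,\log q]$. This proves (3).
\end{proof}

\subsection{The Height Zeta Function}
For any finitely generated polarized semigroup, Tate's telescoping argument \cite[Lemma 3.4]{H} gives a constant $B$ with
\begin{equation}\label{eq:tate}
|h(F(Q))-d(F)h(Q)|\leq B\,d(F)\qquad(F\in\cM,\ Q\in V(\overline K)).
\end{equation}
If $h(Q)>2B$, then $h(F(Q))>d(F)h(Q)/2\geq h(Q)$ for $F\in\cS$, so $Q$ is not preperiodic. If $P$ is not preperiodic, then the points visited along any word are distinct. By Northcott's theorem, their heights pass any given bound after boundedly many steps. Thus
\begin{equation}\label{eq:comparable}
h(F(P))\asymp d(F)\qquad(F\in\cM).
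\end{equation}
The next proof extends an estimate used in \cite{BHZ} for free semigroups at $s=\rho$.

\begin{prop}\label{prop:zeta}
If $P$ is not preperiodic, then $\sum_{F\in\cM}h(F(P))^{-s}=E_P(s)/\mu(s)$ for $\sigma>\rho$, where $E_P$ is holomorphic for $\sigma>\rho-1$. For fixed $s$ in that half-plane, $E_P(s)=h(P)^{-s}(1+O(1/h(P)))$ uniformly for $h(P)>2B$.
\end{prop}
\begin{proof}
The series converges for $\sigma>\rho$ by \eqref{eq:comparable}. By \eqref{eq:mobius}, its product with $\mu(s)$ is
\[E_P(s)=h(P)^{-s}+\sum_\fc(-1)^{|\fc|}\sum_{F\in\cM}\Big[\big(d(\fc)h(F(P))\big)^{-s}-h(\fc F(P))^{-s}\Big].\]
The two numbers raised to the power $-s$ are at least $1$ and differ by $O(1)$. So the bracket is $O(h(F(P))^{-\sigma-1})$, locally uniformly in $s$ and uniformly in $P$ and $F$. This gives holomorphy for $\sigma>\rho-1$. If $h(P)>2B$, then $h(F(P))\geq d(F)h(P)/2$, and the double sum is $O(h(P)^{-\sigma-1}Z(\sigma+1))$.
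\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $N_d$ and $N_P$]
By Lemma \ref{lem:zeros}, we may apply Lemma \ref{lem:tauber} to $1/\mu$ and to $E_P/\mu$, with any $q$ in the acyclic case. For $1/\mu$ we have $A(0)=k!/\mu^{(k)}(\rho)\neq0$. Together with \eqref{eq:comparable}, this gives (1), (2) and the convergence in (3). In the cyclic case, $\mu$ has a zero of order $k$ at $s_1=\rho+2\pi i/\log q$, and $E_P(s_1)\neq0$ when $h(P)$ is large. Lemma \ref{lem:tauber}(3) then rules out a limit.
\end{proof}

\section{From Maps to Points}\label{sec:points}
\subsection{Left Ideals}
The maps that repeat a point of the orbit will form a left ideal, which need not be finitely generated. We approximate it as in the Davenport--Erd\H os theorem on sets of multiples \cite{DE}.

\begin{lem}\label{lem:ideal}
Let $I$ be a left ideal of $\cM$, and let $I_L$ be the left ideal generated by the elements of $I$ of length at most $L$. Then
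\[\lim_{L\to\infty}\limsup_{x\to\infty}\frac{\#\{F\in I\setminus I_L:d(F)\leq x\}}{\Phi(x)}=0.\]
\end{lem}
\begin{proof}
\underline{Step 1.} Let $f$ be a letter of a dominant factor $\cM_j$. Choose a walk $f,g_1,\dots,g_\ell$ in $\overline\cG$ through all letters of $\cM_j$, and put $C_f=g_\ell\cdots g_1fg_1\cdots g_\ell$. In a word $GC_fF$ with $G,F\in\cM_j$, each letter is joined to the central $f$ by a chain of letters moving toward it, in which neighbors are equal or do not commute. So no sequence of commutations moves a letter past the central $f$. Hence every word for $H=GC_fF$ has a suffix that represents $g_1\cdots g_\ell F$ and is preceded by $f$. Fixing one word for $H$, we see that the $F$ with $H\in\cM_jC_fF$ satisfy:
\begin{enumerate}
\item[(i)] their degrees differ pairwise by a factor of at least $2$;
\item[(ii)] at most one of them has $|F|_f=0$.
\end{enumerate}

\underline{Step 2.} By (ii), the sets $\cM_jC_fF$ with $F\in\cM_j$ and $|F|_f=0$ are disjoint. Summing $d^{-s}$ over them gives $\sum_Fd(C_fF)^{-s}\leq1$ for $s>\rho$, and hence for $s=\rho$. Therefore $\sum d(F)^{-\rho}$ converges over the $F\in\cM_j$ with $|F|_f<L$. The product of the other factors has counting function $o(\Phi)$ by Lemma \ref{lem:tauber}. By dominated convergence, only $o(\Phi(x))$ elements $F\in\cM$ with $d(F)\leq x$ have $|F|_f<L$ for some dominant $f$.

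\underline{Step 3.} By (T3) and inclusion--exclusion, the limit $\delta_L=\lim_{s\to\rho^+}\mu(s)\sum_{F\in I_L}d(F)^{-s}$ exists. It increases with $L$ to some $\delta\leq1$. Write $\cM=\cM'\times\cM''$, where $\cM'$ is the product of the dominant factors, and let $Z_{\cM'}$ and $Z_{\cM''}$ be the corresponding series. Let $C$ be a product of one $C_f$ from each dominant factor.

Let $\cE$ be the set of $F\in I\setminus I_L$ with $x/2<d(F)\leq x$ and $|F|_f\geq L$ for all dominant $f$. By (T4), the sets $\cM'CF$ with $F\in\cE$ lie in $I_{L'}\setminus I_L$ for some $L'$. A given $H$ lies in at most $(1+\log_2x)^{k-1}$ of them. Indeed, $H$ determines the $\cM''$-coordinate of $F$. By (i), there are at most $1+\log_2x$ choices for each of the first $k-1$ dominant coordinates, and then at most one for the last. Thus
\[Z_{\cM'}(s)\sum_{F\in\cE}d(CF)^{-s}\leq(1+\log_2x)^{k-1}\sum_{H\in I_{L'}\setminus I_L}d(H)^{-s}.\]
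Multiplying by $\mu(s)$ and letting $s\to\rho^+$, we find that
\[\#\cE\leq Z_{\cM''}(\rho)\,d(C)^\rho\,(\delta-\delta_L)\,x^\rho(1+\log_2x)^{k-1}.\]
The lemma follows from Step 2 after summing over $x,x/2,x/4,\dots$.
\end{proof}

\subsection{Proof of the Main Theorem}
\begin{proof}[Proof of Theorem \ref{thm:main} for $O_P$]
By (T1), $\cM$ embeds in a finite product of free monoids. Order each factor by length and then lexicographically, and order the product lexicographically. This well-orders $\cM$ compatibly with left multiplication. Hence
\[I=\{F\in\cM:G(P)=F(P)\text{ for some }G<F\}\]
is a left ideal, and evaluation at $P$ maps $\cM\setminus I$ bijectively onto $\{P\}\cup\cS(P)$.

By Northcott's theorem, there is an $L_0$ such that $h(G(P))>2B$ for all $G\notin I$ of length $L_0$. Let $J$ be the left ideal generated by these $G$. Then $h(F(P))\gg d(F)$ on $J$, and $J$ contains all but finitely many elements of $\cM\setminus I$. Put $O_L(x)=\#\{F\in J\setminus I_L:h(F(P))\leq x\}$. Lemma \ref{lem:ideal} gives
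\begin{equation}\label{eq:approx}
\lim_{L\to\infty}\limsup_{x\to\infty}|O_L(x)-O_P(x)|/\Phi(x)=0.
\end{equation}
By (T3), the indicator function of $J\setminus I_L$ is a finite integer combination of those of sets $\cM G$ with $G\in J$. So, up to $O(1)$, the function $O_L$ is the same combination of the $N_{G(P)}$, and these points $G(P)$ are not preperiodic. Hence $O_L/\Phi$ converges as $x\to\infty$ in the acyclic case, and along $tq^n$ for $t$ outside a countable set in the cyclic case. By \eqref{eq:approx}, the same is true of $O_P/\Phi$.
\end{proof}

\section{Low Genus Components of Fiber Products}\label{sec:genus}
In this section and the next, $\cS\subset K(z)$ is an arbitrary semigroup with finitely many generators, of degrees between $2$ and $\Delta$. We fix an embedding $\overline K\subset\CC$.

\subsection{Flat Covers}
A \emph{cover} $\pi:X'\to X$ is a non-constant map of smooth projective curves, with local degrees $e_\pi$. If $X'$ has genus at most one, then $\pi$ has at most $2\deg\pi$ ramification points.

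A \emph{flat structure} on $X$ is a function $\nu:X\to\mathbb Z_{\geq1}\cup\{\infty\}$ with $\sum_t(1-1/\nu(t))=2-2g(X)$. Either $g(X)=1$ and $\nu=1$, or $g(X)=0$ and the values $\nu>1$ are
\[(\infty,\infty),\quad(2,2,\infty),\quad(2,2,2,2),\quad(3,3,3),\quad(2,4,4)\quad\text{or}\quad(2,3,6).\]
We call $\pi$ \emph{$\nu$-\'etale} if $e_\pi(t)$ divides $\nu(\pi(t))$ for all $t$, where every integer divides $\infty$. Then $\pi^*\nu=(\nu\circ\pi)/e_\pi$ is a flat structure by Riemann--Hurwitz. We call $\pi$ \emph{flat} if it is $\nu$-\'etale for some flat structure $\nu$; the word is meant in its metric sense. Every compositional factor of a flat cover is flat. By Abhyankar's lemma, a compositum of $\nu$-\'etale covers is $\nu$-\'etale. The semigroup $\cS$ is exceptional exactly when some flat structure $\nu$ on $\PP^1$ has $F^*\nu=\nu$ for all $F\in\cS$; see \cite{Mil}.

\begin{lem}\label{lem:nonflat}
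If $\cS$ is not exceptional, then some $U\in\cS$ is not flat.
\end{lem}
\begin{proof}
A $\nu$-\'etale cover $\pi$ of degree greater than $24$ determines $\nu$. Indeed, if $\nu(z)=\infty$, then at most two points lie over $z$, and one has $e_\pi>6$. If $\nu(z)\leq6$, then more than four points lie over $z$, so one has $\pi^*\nu=1$, and $\nu(z)$ is the largest local degree over $z$.

Suppose that all elements of $\cS$ are flat. Fix $U\in\cS$ of degree greater than $24$, with structure $\nu$. For $F\in\cM$, apply the uniqueness to both copies of $U$ in the flat map $UFU$. This gives $F^*U^*\nu=\nu$. Taking $F=1$ shows that $U^*\nu=\nu$, and so $F^*\nu=\nu$ for all $F$.
\end{proof}

The next two lemmas are in the spirit of Pakovich's genus bounds for fiber products \cite{P1,P2}. The fixed point count in the second is a device of Guralnick and Thompson \cite{GT}.

\begin{lem}\label{lem:propagate}
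Let $\pi:X\to Y$ be $\nu$-\'etale, and let $\psi:Y'\to Y$ be a cover with $\deg\pi>12\deg\psi$. If a component $X'$ of $X\times_YY'$ has genus at most one, then $\psi$ is $\nu$-\'etale.
\end{lem}
\begin{proof}
Suppose that $e_\psi(t)\nmid\nu(\psi(t))$, so that $\nu(\psi(t))\leq6$. By Abhyankar's lemma, each point of $X'$ over $t$ has local degree at most $6$ over $Y'$ and is ramified over $X$. So $X'\to X$ has at least $\deg(X'/Y')/6>2\deg(X'/X)$ ramification points, which is impossible.
\end{proof}

\begin{lem}\label{lem:start}
Let $W$ be a rational function of degree at most $\delta$, and let $x:X\to\PP^1$ have degree greater than $\delta(\delta!)^2$. Let $X'$ have function field $\CC(X)(x')$, where $W(x')=x$. If $g(X')\leq1$ and $e=\deg(X'/X)>1020$, then $X'\to X$ is flat.
\end{lem}
\begin{proof}
If $g(X)=1$, then the cover is unramified, so assume that $g(X)=0$. Let $\widetilde X\to X$ be the Galois closure, with group $\Gamma$, and write $X'=\widetilde X/\Gamma_1$. There are at most $2\delta$ branch points, so $2g(\widetilde X)-2\leq2\delta\cdot\delta!$. Let $Y$ be the curve whose function field is generated by the conjugates of $x'$. Then $\Gamma$ acts faithfully on $Y$. Since $[\CC(Y):\CC(x)]\leq\delta!$, we have $\deg(\widetilde X/Y)>\delta\cdot\delta!$. Riemann--Hurwitz now gives $g(Y)\leq1$.

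We claim that an element $\gamma\neq1$ fixing a point of $Y$ fixes at most $12$ cosets in $\Gamma/\Gamma_1$. Let $I$ be the cyclic stabilizer of that point. If $|I|>6$, then $Y$ is rational and $\Gamma$ is cyclic or dihedral. Then $\langle\gamma\rangle$ is normal, so it fixes no point of a faithful transitive action. If $|I|\leq6$, then an $I$-orbit containing a coset fixed by $\gamma$ has size at most $3$ and corresponds to a branch point of $Y\to Y/\Gamma_1$. This Galois cover has at most four branch points, and the claim follows.

Let $o(t)$ be the order of an inertia group of $\widetilde X$ over $t\in X$. This group fixes a point of $Y$, so by Burnside's lemma it has at most $(e+12(o(t)-1))/o(t)$ orbits on $\Gamma/\Gamma_1$. Riemann--Hurwitz for $X'\to X$ yields
\[\sum_t\Big(1-\frac1{o(t)}\Big)\leq\frac{2e}{e-12}<2+\frac1{42}.\]
By Hurwitz's classical bound, the sum is then at most $2$. If it equals $2$, take $\nu=o$. Otherwise $\widetilde X$ is rational and $\Gamma$ is cyclic or dihedral. The values $o>1$ are then $(j,j)$ or $(2,2,j)$, and we obtain $\nu$ by replacing $j$ with $\infty$.
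\end{proof}

\subsection{The Grid of a Component}
We use the same symbol for a word in the generators and for its map. Let $u,w$ be words, with prefixes $u_a,w_b$ of lengths $a,b$. Let $C$ be an irreducible component of $u(x)=w(y)$ in $\PP^1\times\PP^1$. Applying the rest of $u$ to $x$ and the rest of $w$ to $y$ gives functions $x_a,y_b$ on $C$ with $u_a(x_a)=w_b(y_b)$. Let $X_{a,b}$ be the curve with function field $\CC(x_a,y_b)$, and put
\[n_{a,b}=[\CC(x_a,y_b):\CC(x_a)],\qquad m_{a,b}=[\CC(x_a,y_b):\CC(y_b)].\]
Then $n_{a,b}\,d(u_a)=m_{a,b}\,d(w_b)$. Increasing $a$ by one multiplies $m$ and divides $n$ by numbers in $[1,\Delta]$, and increasing $b$ does the opposite. For $a\leq a'$ and $b\leq b'$, the curve $X_{a',b'}$ is the compositum of $X_{a',b}$ and $X_{a,b'}$. Their degrees over $X_{a,b}$ are $m_{a',b}/m_{a,b}$ and $n_{a,b'}/n_{a,b}$, and the first of these is non-increasing in $b$.

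\begin{thm}\label{thm:grid}
There is an integer $D=D(\Delta)>\Delta$ with the following property. Suppose that $X_{p,q}$ has genus at most one and that $n_{p,q},m_{p,q}>D$.
\begin{enumerate}
\item[\textup{(1)}] There is $(a_1,b_1)\leq(p,q)$ with $n_{a_1,b_1},m_{a_1,b_1}\leq D$ such that $X_{p,q}\to X_{a_1,b_1}$ is flat.
\item[\textup{(2)}] If $X_{p+1,q}$ and $X_{p,q+1}$ have genus at most one, then so does $X_{p+1,q+1}$.
\end{enumerate}
\end{thm}
\begin{proof}
Put $\lambda=1020\Delta$, $\delta=(\lambda\Delta)^2$, $n_0=\delta(\delta!)^2$, $D_1=12\Delta^2n_0$ and $D=\lambda D_1$. Call $(a,b)\leq(p,q)$ \emph{small} if $\min\{n,m\}\leq D_1$ and $\max\{n,m\}\leq D$ there. The pair $(0,0)$ is small. No pair with $a=p$ or $b=q$ is small, since $m_{p,b}>D$ and $n_{a,q}>D$. Choose a small pair $(a_1,b_1)$ that is maximal in the product order. By symmetry, we may assume that $m_{a_1,b_1}\leq D_1$.

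\underline{Step 1.} We find one flat cover. Since $(a_1,b_1+1)$ is not small, $n_{a_1,b_1}>D/\Delta\geq D_1$. Since $(a_1+1,b_1)$ is not small, $m_{a_1,b_1}>D_1/\Delta$. Let $a_2$ be least with $m_{a_2,b_1}>D$. Then $n_{a_2-1,b_1}>D_1$, because either $a_2-1=a_1$ or $(a_2-1,b_1)$ is not small. Hence
\[\frac{d(u_{a_2})}{d(u_{a_1})}\leq\Delta\cdot\frac{m_{a_2-1,b_1}}{m_{a_1,b_1}}\cdot\frac{n_{a_1,b_1}}{n_{a_2-1,b_1}}\leq\Delta\cdot\lambda\Delta\cdot\lambda=\delta.\]
Moreover,
\begin{equation}\label{eq:wide}
m_{a_2,b}/m_{a_1,b}\geq m_{a_2,b_1}/m_{a_1,b_1}>\lambda\qquad(b\leq b_1).
\end{equation}
Let $b_0$ be least with $n_{a_1,b_0}>n_0$. Then $b_0\leq b_1$ and $n_{a_1,b_0}\leq\Delta n_0$. By Lemma \ref{lem:start}, the cover $X_{a_2,b_0}\to X_{a_1,b_0}$ is $\nu$-\'etale for some flat structure $\nu$.

\underline{Step 2.} We extend this cover to the corner. Call $(a,b)\geq(a_1,b_0)$ \emph{good} if $X_{a,b}\to X_{a_1,b_0}$ is $\nu$-\'etale. If $(a,b)$ is good, then Lemma \ref{lem:propagate}, applied over $X_{a_1,b}$ or over $X_{a,b_0}$, gives two rules.
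\begin{enumerate}
\item[(i)] If $m_{a,b}>12\Delta\,m_{a_1,b}$ and $g(X_{a,b+1})\leq1$, then $(a,b+1)$ is good.
\item[(ii)] If $n_{a,b}>12\Delta\,n_{a,b_0}$ and $g(X_{a+1,b})\leq1$, then $(a+1,b)$ is good.
\end{enumerate}
By (i) and \eqref{eq:wide}, the pair $(a_2,b_1)$ is good. For $(a_2,b_1)\leq(a,b)\leq(p,q)$ we have $m_{a_1,b}\leq D_1$ and $n_{a,b_0}\leq\Delta n_0$. So the inequality in (i) holds if $m_{a,b}>D$, and the one in (ii) holds if $n_{a,b}>D_1$. At least one of these is true, since $(a,b)$ is not small. The first is true when $a=p$, and the second when $b=q$. We can therefore walk through good pairs to $(p,q)$, which proves (1).

Under the hypothesis of (2), both rules apply at $(p,q)$. Thus the compositum $X_{p+1,q+1}$ is $\nu$-\'etale over $X_{a_1,b_0}$, and so it has genus at most one.
\end{proof}

For a positive integer $E$, call a word \emph{$E$-rigid} if it contains $E$ disjoint blocks of consecutive letters, each of which is a non-flat map of degree greater than $6E(2E+4)$. If $U$ is not flat, then every sufficiently high power of $U$ is $E$-rigid. The descent in the next proof follows an idea in \cite{Mil}.

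\begin{lem}\label{lem:rigid}
If $X_{a',b}\to X_{a,b}$ is flat and $n_{a,b}\leq E$, then the letters of $u$ in positions $a+1,\dots,a'$ do not form an $E$-rigid word.
\end{lem}
\begin{proof}
Suppose that they do. The integer $n$ drops at most $E-1$ times, so it is constant across one of the $E$ blocks, say $W$. We may assume that $W$ fills the positions $a+1,\dots,a'$. Write $x=x_a$ and $x'=x_{a'}$, and let $\pi:X'\to X$ be the given cover, which is $\nu$-\'etale. Since $\deg x=\deg x'$, the fiber product of $x$ and $W$ is irreducible. So $X'$ maps onto it, and $\deg\pi=d(W)$.

Let $\Sigma\subset\PP^1$ be the image under $x'$ of the points where $e_{x'}>1$ or $\pi^*\nu>1$. Then $\#\Sigma\leq2E+4$. Fix $z\in\PP^1$. Suppose first that some $z'\in W^{-1}(z)$ lies outside $\Sigma$. For each $t\in x^{-1}(z)$, computing the local degree of $x\circ\pi=W\circ x'$ at a point over $(t,z')$ gives $e_x(t)\nu(t)=e_W(z')$. Suppose instead that $W^{-1}(z)\subset\Sigma$. Then each such $t$ has at most $E(2E+4)<\deg\pi/6$ preimages under $\pi$, so $\nu(t)=\infty$.

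In both cases $e_x\nu$ is constant on $x^{-1}(z)$. Hence $\nu=x^*\nu'$ for some $\nu'$, which is a flat structure by Riemann--Hurwitz. Then $W\circ x'=x\circ\pi$ is flat, and so is $W$, a contradiction.
\end{proof}

\begin{cor}\label{cor:neck}
If $g(X_{a,b})\leq1$ and $u_a$ ends with a $D$-rigid word $W$, then $\min\{n_{a,b},m_{a,b}\}\leq D\,d(W)$.
\end{cor}
\begin{proof}
We may assume that the minimum exceeds $D$. Take $(a_1,b_1)$ from Theorem \ref{thm:grid}(1). Lemma \ref{lem:rigid}, applied to $X_{a,b_1}\to X_{a_1,b_1}$, shows that $a-a_1<|W|$. Thus $m_{a,b}\leq m_{a,b_1}\leq d(W)m_{a_1,b_1}\leq D\,d(W)$.
\end{proof}

\subsection{Rational Points}
By a \emph{relation curve} we mean a geometrically irreducible component of $F(x)=G(y)$, for some $F,G\in\cM$, that is defined over $K$. Its bidegree determines the ratio $d(F)/d(G)$.

\begin{lem}\label{lem:finite}
For each integer $\kappa$, only finitely many relation curves have both degrees at most $\kappa$.
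\end{lem}
\begin{proof}
Fix $2\kappa^2+1$ points $\xi\in K$. Over each, such a curve has a point $(\xi,y)$ with $[K(y):K]\leq\kappa$. By \eqref{eq:tate}, $h(y)\leq\kappa(h(\xi)+B)+B$. Northcott's theorem leaves finitely many choices for these points. They determine the curve, because two distinct such curves meet in at most $2\kappa^2$ points.
\end{proof}

\begin{thm}\label{thm:faltings}
There is a constant $h_0=h_0(\cS,K)$ with the following property. Let $F,G\in\cM$, and let $A,A'\in\PP^1(K)$ have heights greater than $h_0$. If $F(A)=G(A')$, then $(A,A')$ lies on a component of $F(x)=G(y)$ that is defined over $K$ and has genus at most one.
\end{thm}
\begin{proof}
A critical point of an element of $\cS$ is mapped by some element of $\cM$ to a critical point of a generator. By \eqref{eq:tate}, all such points have height at most some $h_1$. Take $h_0>\max\{h_1,2B\}$, choose words $u,w$ for $F,G$, and form the grid of a component through $(A,A')$. The values of all $x_a,y_b$ at this point have height greater than $h_0$. They therefore give a smooth $K$-point of $u_a(x)=w_b(y)$. So each $X_{a,b}$ is defined over $K$ and has a $K$-point at which $x_a$ and $y_b$ have height greater than $h_0$.

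Suppose that $(a,b)$ is minimal with $g(X_{a,b})\geq2$. Then $a,b\geq1$, and Theorem \ref{thm:grid}(2) gives $\min\{n_{a,b},m_{a,b}\}\leq\Delta D$. By symmetry, assume that $n_{a,b}\leq m_{a,b}$, so that $d(w_b)\leq d(u_a)$. We claim that the cover $x_a:X_{a,b}\to\PP^1$ lies in a finite set of $K$-isomorphism classes depending only on $\cS$ and $K$.

The cover $x_{a-1}:X_{a-1,b}\to\PP^1$ has genus at most one and degree at most $\Delta^2D$. The branch points of $x_a$ lie over its branch points, so there are at most $2\Delta^3D$ of them. Each branch point $\xi$ satisfies $u_a(\xi)=w_b(c)$ for a critical point $c$ of $w_b$, so $h(\xi)\leq h_1+2B$. The branch set is Galois stable. By Northcott's theorem, it lies in a fixed finite set $\Sigma$.

Let $T$ consist of the primes of $K$ that divide $\Delta!$ or at which some generator has bad reduction. At a prime outside $T$, the maps $u_a$ and $w_b$ have good, separable reduction. Hence the Gauss valuation of $K(x_a)$ lies over that of $K(x_0)=K(y_0)$, which is unramified in $K(y_b)$. It is therefore unramified in $K(x_a,y_b)$. By purity of the branch locus, our cover extends to a finite \'etale cover of the complement of the closure of $\Sigma$ in $\PP^1_{\mathcal O_{K,T}}$. A connected scheme that is flat and of finite type over $\mathbb Z$ has only finitely many \'etale covers of each degree \cite{HH}. This proves the claim.

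By Faltings' theorem \cite{Fal}, the curves in this finite set have finitely many $K$-points in all. Taking $h_0$ larger than the heights of their images gives a contradiction.
\end{proof}

\section{Semigroups on the Projective Line}\label{sec:line}
Assume now that $\cS$ is not exceptional. By Lemma \ref{lem:nonflat}, we may fix a $D$-rigid word $U$. Let $Z(s)=\sum_{F\in\cM}d(F)^{-s}$, and let $\rho\geq0$ be its abscissa of convergence. We enlarge $K$ so that $P\in\PP^1(K)$.

\subsection{Markers}
\begin{prop}\label{prop:inject}
For all but finitely many $A\in\PP^1(K)$, the map $F\mapsto F(U(A))$ is injective on $\cM$.
\end{prop}
\begin{proof}
Suppose that $FU(A)=GU(A)$ with $h(A)>h_0$. By \eqref{eq:tate}, $1/3\leq d(F)/d(G)\leq3$. By Theorem \ref{thm:faltings}, Corollary \ref{cor:neck} and Lemma \ref{lem:finite}, the point $(A,A)$ lies on a component of $FU(x)=GU(y)$ from a fixed finite set. For all but finitely many $A$, this component is the diagonal. Then $FU=GU$, and so $F=G$.
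\end{proof}

\begin{lem}\label{lem:kraft}
The following statements hold.
\begin{enumerate}
\item[\textup{(1)}] $Z(\sigma)^2\ll Z(\sigma)-Z'(\sigma)$ for $\rho<\sigma<\rho+1$.
\item[\textup{(2)}] Let $Y\in\cM U$, and let $\cE\subset\cM$ satisfy $\sum_{G\in\cE}d(G)^{-\rho}=\infty$. Then there is an identity $FYG=F'G'$ in $\cM$ with $G'\in\cE$ and $d(G')\geq d(YG)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Y\in\cM U$, and suppose that $FYG=F'YG'$ with $d(G),d(G')\in[t,2t]$. The curve parametrized by $(G,G')$ is a rational component of $FY(x)=F'Y(y)$. It lies in a fixed finite set by Corollary \ref{cor:neck} and Lemma \ref{lem:finite}. Given $G$ and this curve, there are boundedly many $G'$, and $G'$ determines $F'$. So each $H$ has boundedly many factorizations $H=FYG$ with $d(G)\in[t,2t]$.

In total $H$ has $O(1+\log d(H))$ such factorizations, which gives (1). If there is no identity as in (2), then $(F,G)\mapsto FYG$ has bounded fibers on $\cM\times\cE$. Hence $Z(\sigma)\sum_\cE d(G)^{-\sigma}\ll Z(\sigma)$ as $\sigma\to\rho^+$, a contradiction.
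\end{proof}

Next we show that a high power of $U$ can be detected in every word for the same map.

\begin{lem}\label{lem:visible}
There are an integer $J$, a finite set $\Lambda\subset\mathbb Q_{>0}$, and a finite set of $D$-rigid words, called \emph{markers}, with the following property. If $FU^JG=F'G'$ and $d(G')\geq d(U^JG)$, then every word for $G'$ has a suffix $v$ that begins with a marker and satisfies $d(v)/d(G)\in\Lambda$.
\end{lem}
\begin{proof}
Let $E=\Delta D\,d(U)$ and choose $j$ such that $U^j$ is $E$-rigid. Choose $\ell\geq j$ with $2^\ell>12E\,d(U)^j$, and put $J=D\ell+1$. The markers are the $D$-rigid words of degree at most $d(U)^J$.

Let $u$ and $w$ be words for $FU^JG$ and $F'G'$, the latter ending in the given word for $G'$. Form the grid of the diagonal, in which all curves are rational. For $1\leq i\leq J$, let $a_i$ be the position where $FU^i$ ends, and let $b_i$ be least with $d(w_{b_i})\geq d(u_{a_i})$. The $b_i$ increase strictly, since $d(U)>\Delta$. By Corollary \ref{cor:neck}, we have $n,m\leq E$ at each $(a_i,b_i)$.

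Let $i+\ell\leq J$. We claim that the block of $w$ in positions $b_i+1,\dots,b_i+\ell$ is not flat. Otherwise Lemma \ref{lem:propagate} applies to this block and to the cover $y_{b_i}:X_{a_{i+j},b_i}\to\PP^1$, whose degree is at most $E\,d(U)^j$. That cover is then flat, and so is its factor $X_{a_{i+j},b_i}\to X_{a_i,b_i}$. This contradicts Lemma \ref{lem:rigid}.

These blocks have degree greater than $d(U)>6D(2D+4)$. Taking $i=1,1+\ell,\dots,1+(D-1)\ell$, we see that positions $b_1+1,\dots,b_J$ of $w$ form a marker. It lies in the word for $G'$, because $d(F')\leq d(F)$. The suffix that it begins has degree $d(U^{J-1}G)\,m_{a_1,b_1}/n_{a_1,b_1}$, which gives $\Lambda$.
\end{proof}

\subsection{Normal Forms}
Order words first by degree and then lexicographically, reading from the right. This is a well-order compatible with concatenation on both sides. Let $z$ be either $P$ or the generic point $\eta$ of $\PP^1$. Let $\cT_z$ be the set of words that are least among those with the same value at $z$. Then $\cT_\eta$ is in bijection with $\cM$, and $\cT_P$ with $\{P\}\cup\cS(P)$. Each $\cT_z$ is suffix-closed, and every block of a word in $\cT_z$ lies in $\cT_\eta$. The \emph{type} of $v\in\cT_z$ is the set $\{u:uv\in\cT_z\}$.

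\begin{lem}\label{lem:types}
The words of $\cT_z$ that begin with a marker have finitely many types.
\end{lem}
\begin{proof}
Fix a marker $W$, and let $\mathcal C$ be the finite set of relation curves with both degrees at most $\Delta D\,d(W)$. Let $Wv\in\cT_z$ and put $A=v(z)$. After discarding finitely many $v$, we may assume that $v$ is non-empty, that $h(A)>\max\{h_0,h(P)\}+2B$ if $z=P$, and that the diagonal is the only curve of $\mathcal C$ through $(A,A)$.

Suppose that $uW\in\cT_\eta$ but $uWv\notin\cT_z$. Choose a smaller word with the same value at $z$. Write it as $u'v'$, where $u'$ is its longest prefix with $d(u')\leq d(uW)$. Comparing degrees if $z=\eta$, or heights if $z=P$, shows that $v'$ is non-empty. So $d(u')>d(uW)/\Delta$. If $z=P$, we also have $h(v'(z))\geq h(A)-2B>h_0$. Thus $(A,v'(z))$ lies on a component $C$ of $uW(x)=u'(y)$ that is defined over $K$ and has genus at most one. For $z=P$ this is Theorem \ref{thm:faltings}, and for $z=\eta$ the curve is parametrized by $(v,v')$. By Corollary \ref{cor:neck}, $C\in\mathcal C$.

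If $d(u'v')=d(uWv)$, then $v'$ is the shortest suffix of $u'v'$ of degree at least $d(v)$. Moreover $v'\neq v$, since otherwise $C$ is the diagonal and $u'$ is a smaller word for $uW$. So in this case neither of $v,v'$ is a suffix of the other, and they alone decide the lexicographic comparison.

Now suppose that $C$ is also a component of $u_1W(x)=u_1'(y)$ for some words $u_1,u_1'$. Then $u_1'v'$ and $u_1Wv$ agree at $z$, and $d(u_1')/d(u_1W)=d(u')/d(uW)$. Hence $u_1'v'<u_1Wv$, so $u_1Wv\notin\cT_z$.

Let $R\subset\mathcal C$ be the set of all curves $C$ obtained from $v$ in this way. We have shown that $uWv\in\cT_z$ if and only if $uW\in\cT_\eta$ and no curve in $R$ is a component of $uW(x)=G(y)$ for any $G\in\cM$. So $W$ and $R$ determine the type.
\end{proof}

\subsection{Poles and Asymptotics}
\begin{proof}[Proof of Theorem \ref{thm:line}]
For $v\in\cT_z$, put $Z_v(s)=\sum_{uv\in\cT_z}d(u)^{-s}$. The words $u$ here give distinct maps, so $|Z_v(s)|\leq Z(\sigma)$ for $\sigma>\rho$.

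\underline{Step 1.} We continue $Z_v$ past the line $\sigma=\rho$. By Lemma \ref{lem:kraft}(2) with $Y=U^J$ and Lemma \ref{lem:visible}, the sum $\sum d(u)^{-\rho}$ over the marker-free words of $\cT_\eta$ converges. So for some $\ell$ and some $\epsilon>0$, the sum of $d(u)^{-\rho+\epsilon}$ over those of length $\ell$ is less than $1$. Cutting words into blocks of length $\ell$ shows that the Dirichlet series of all marker-free words of $\cT_\eta$ converges for $\sigma>\rho-\epsilon$.

Call a word a \emph{piece} if it begins with a marker and none of its proper suffixes does. A piece is a letter followed by a marker-free word. Every word is either marker-free or has exactly one piece as a suffix. Hence
\begin{equation}\label{eq:renewal}
Z_v=Z_v^0+\sum_\beta M_{v\beta}Z_\beta,
\end{equation}
where $\beta$ runs over the finitely many types in Lemma \ref{lem:types}. Here $Z_v^0$ is the marker-free part of $Z_v$, and $M_{v\beta}$ is the sum of $d(u)^{-s}$ over the pieces $u$ for which $uv\in\cT_z$ has type $\beta$. These series depend only on the type of $v$, and they converge for $\sigma>\rho-\epsilon$.

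The matrix $M=(M_{\alpha\beta})$ has spectral radius less than $1$ for real $s>\rho$, since the entries of $\sum_nM(s)^n$ are at most $Z(s)$. Solving \eqref{eq:renewal}, we see that each $Z_v$ is meromorphic for $\sigma>\rho-\epsilon$, with poles among the zeros of $\det(I-M)$. This applies to $Z$ itself, with $z=\eta$ and $v$ empty.

By Landau's theorem, $Z$ has a pole at $\rho$, and by Lemma \ref{lem:kraft}(1) it is simple. So all poles of $Z_v$ on $\sigma=\rho$ are simple. Two generators $f,g$ have multiplicatively independent degrees, and the maps $f^ag^b$ contribute $\gg\sigma^{-2}$ to $Z(\sigma)$ as $\sigma\to0^+$. Therefore $\rho>0$.

\underline{Step 2.} We show that $\det(I-M(\rho+i\tau))=0$ forces $\tau=0$. Put $M$ in block triangular form. Some irreducible diagonal block has eigenvalue $1$ at $\rho+i\tau$, and its spectral radius at $\rho$ is at most $1$. By Wielandt's theorem \cite[Theorem 8.4.5]{HJ}, that radius equals $1$, and there are unimodular $\theta_\alpha$ with
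\[M_{\alpha\beta}(\rho+i\tau)=\theta_\alpha\theta_\beta^{-1}M_{\alpha\beta}(\rho)\]
on the block. Thus $d(u)^{-i\tau}=\theta_\alpha/\theta_\beta$ for every piece $u$ counted by such an entry.

Let $\cE$ consist of the words $u_n\cdots u_1$ obtained by concatenating pieces along the paths in this block from a fixed type. They give distinct maps, and $\sum_\cE d^{-\rho}=\infty$ because the spectral radius is $1$. A suffix $v$ of such a word that begins with a marker has the form $p\,u_j\cdots u_1$, where $p$ is shorter than the marker. So $d(v)^{i\tau}$ lies in a fixed finite set.

Let $f$ be a generator and let $a\geq1$. Apply Lemma \ref{lem:kraft}(2) to $\cE$ and $Y=U^Jf^aU^J$, and then apply Lemma \ref{lem:visible} to each copy of $U^J$. We obtain a $G$ such that $d(G)^{i\tau}$ and $d(f^aU^JG)^{i\tau}$ both lie in a finite set independent of $a$. Hence $d(f)^{i\tau}$ is a root of unity for every generator $f$. Two of the degrees are multiplicatively independent, so $\tau=0$.

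\underline{Step 3.} Lemma \ref{lem:tauber} with $k=1$ now gives constants $c_v\geq0$ with
\[\#\{u:uv\in\cT_z,\ d(u)\leq x\}=(c_v+o(1))x^\rho.\]
In particular $N_d(x)\sim cx^\rho$, where $c>0$ because $Z$ has a pole at $\rho$.

We pass to heights as in \cite[Theorem 3.1]{H}. Take $z=\eta$ for $N_P$ and $z=P$ for $O_P$. Up to $O(1)$, we are counting the $w\in\cT_z$ with $h(w(P))\leq x$. Let $h_L$ be the least value of $h(v(P))$ over the $v\in\cT_z$ of length $L$. In both cases $h_L\to\infty$ by Northcott's theorem. For these $v$, the ratio $h(uv(P))/(d(u)h(v(P)))$ is within $B/h_L$ of $1$ by \eqref{eq:tate}. Partition the words by their suffix of length $L$. For large $L$, the lower and upper limits of the count divided by $x^\rho$ then lie between the two numbers
\[(1\pm B/h_L)^{-\rho}\sum_{v\in\cT_z,\ |v|=L}c_v\,h(v(P))^{-\rho}.\]
Letting $L\to\infty$ shows that the limit exists.

Finally, $c(P)>0$ by \eqref{eq:comparable}. By Proposition \ref{prop:inject}, an infinite orbit contains a point $Q$ at which evaluation is injective. Then $O_P(x)\geq N_Q(x)\gg x^\rho$, so $c'(P)>0$.
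\end{proof}

\section{Representing All Commutation Graphs}\label{sec:rep}
We combine the rotations used in \cite[\S6.3]{H} with the projection property (T1).

\begin{proof}[Proof of Proposition \ref{prop:rep}]
Let $R_1,R_2\in\mathrm{SO}_3(\mathbb Q)$ be the rotations through $\arccos(3/5)$ about two coordinate axes. They generate a free group \cite{Sw}, and $5R_1,5R_2$ are integral. Consider the pairs $i\leq j$ for which $f_i,f_j$ are equal or do not commute, and let $m$ be their number. For each pair, define $\cM\to\mathrm{SO}_3(\mathbb Q)$ by sending $f_i$ to $R_1$, sending $f_j$ to $R_2$ if $j\neq i$, and sending the other generators to the identity. These maps respect the relations, and their direct sum $\theta$ is injective by (T1).

Put $d(f_i)=25n_i^2$, and let $F$ act on $E^{3m}$ by the integer matrix $A_F=\sqrt{d(F)}\,\theta(F)$. Then $A_F^{\mathrm T}A_F=d(F)I$. So $A_F$ determines $d(F)$ and $\theta(F)$, and the action is faithful. By \cite[Lemma 6.12]{H}, the same identity implies that $F$ pulls back the ample divisor $2\sum_l\pi_l^*(\mathcal O)$ to $d(F)$ times itself, up to linear equivalence. Here the $\pi_l$ are the projections to $E$.
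\end{proof}

\begin{remark}
Take the direct product of a free semigroup on $25$ maps of degree $25$ and a free semigroup on $100$ maps of degree $100$. Then $\mu(s)=(1-25^{1-s})(1-100^{1-s})$. The count for each factor oscillates, but the product is acyclic, and $N_d(x)\sim x\log x/(\log25\cdot\log100)$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BHZ} J. P. Bell, W. Hindes and X. Zhong, \emph{Counting points by height in semigroup orbits}, arXiv:2305.04960.
\bibitem{CF} P. Cartier and D. Foata, \emph{Probl\`emes combinatoires de commutation et r\'earrangements}, Lecture Notes in Math. 85, Springer, 1969.
\bibitem{DE} H. Davenport and P. Erd\H os, \emph{On sequences of positive integers}, Acta Arith. 2 (1936), 147--151.
\bibitem{DR} V. Diekert and G. Rozenberg (eds.), \emph{The Book of Traces}, World Scientific, 1995.
\bibitem{Fal} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. 73 (1983), 349--366.
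\bibitem{GT} R. M. Guralnick and J. G. Thompson, \emph{Finite groups of genus zero}, J. Algebra 131 (1990), 303--341.
\bibitem{HH} S. Harada and T. Hiranouchi, \emph{Smallness of fundamental groups for arithmetic schemes}, J. Number Theory 129 (2009), 2702--2712.
\bibitem{H22} W. Hindes, \emph{Counting points of bounded height in monoid orbits}, Math. Z. 301 (2022), 3395--3416; arXiv:2006.08563.
\bibitem{H} W. Hindes, \emph{Arithmetic growth in partially commutative semigroups of endomorphisms}, arXiv:2610.02348.
\bibitem{H26} W. Hindes, \emph{Semigroups of homotheties, monomials, and polynomials under composition}, arXiv:2612.06467.
\bibitem{HJ} R. A. Horn and C. R. Johnson, \emph{Matrix Analysis}, 2nd ed., Cambridge Univ. Press, 2012.
\bibitem{Kal} A. Kalmynin, \emph{Klarner's sequences have density $0$}, arXiv:2611.22034.
\bibitem{Kl} D. A. Klarner, \emph{A sufficient condition for certain semigroups to be free}, J. Algebra 74 (1982), 140--148.
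\bibitem{Mil} J. Milnor, \emph{On Latt\`es maps}, in Dynamics on the Riemann Sphere, Eur. Math. Soc., 2006, 9--43.
\bibitem{P1} F. Pakovich, \emph{On algebraic curves $A(x)-B(y)=0$ of genus zero}, arXiv:1505.01007.
\bibitem{P2} F. Pakovich, \emph{Lower bounds for genera of fiber products}, arXiv:2201.08231.
\bibitem{Sw} S. \'Swierczkowski, \emph{A class of free rotation groups}, Indag. Math. 5 (1994), 221--226.
\end{thebibliography}
\end{document}
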